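\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\def\Cay{{\rm Cay}}

\begin{document}

\title{\Large\bf A pigeonhole proof of the characterization of\\ code-perfect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A perfect code in a graph is a set of vertices that meets every closed neighbourhood exactly once. A finite group is code-perfect if each of its subgroups is a perfect code in some Cayley graph of the group. Ma, Walls, Wang and Zhou showed that the code-perfect groups are precisely the finite groups without elements of order $4$. Their proof and the later ones decompose the group into double cosets and pair off the cosets inside them. We give a short self-contained proof in which one application of the pigeonhole principle replaces both the decomposition and the pairing. It shows that the connection set of the Cayley graph can be chosen greedily.

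\medskip
{\em Keywords:} Perfect code; Subgroup perfect code; Code-perfect group; Cayley graph; Transversal

\medskip
{\em AMS subject classifications (2020):} 05C25, 05C69, 94B25
\end{abstract}

\section{Introduction}

A single-error-correcting code is perfect when every word lies within distance one of a unique codeword. This condition makes sense in any graph, and it has been studied in that setting since the work of Biggs \cite{Big}. The \emph{closed neighbourhood} of a vertex consists of the vertex and its neighbours, and a set $C$ of vertices is a \emph{perfect code} if every closed neighbourhood contains exactly one member of $C$. For Hamming graphs this is the classical notion.

\medskip
\textbf{Perfect codes in Cayley graphs.}~
Let $G$ be a group with identity $e$, and let $S\subseteq G\setminus\{e\}$ be \emph{inverse-closed}, meaning that $S^{-1}=S$. The \emph{Cayley graph} $\Cay(G,S)$ has the elements of $G$ as its vertices, and the neighbours of $v\in G$ are the elements $sv$ with $s\in S$. Hamming graphs are Cayley graphs, and linear codes are subgroups of the underlying groups. Following Huang, Xia and Zhou \cite{HXZ18}, we say that a subgroup $H$ is a \emph{perfect code of $G$} if it is a perfect code in $\Cay(G,S)$ for at least one $S$. They observed that this amounts to finding an inverse-closed set of coset representatives of $H$ containing $e$, and they decided when this is possible for normal $H$.

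\medskip
\textbf{Code-perfect groups.}~
Ma, Walls, Wang and Zhou \cite{MWWZ20} called a group \emph{code-perfect} if all its subgroups are perfect codes of it. They proved that for a finite group the only obstruction is an element of order $4$. The work lies in constructing the representatives when there is no such element. One would like to choose them one at a time, but a new representative brings its inverse with it, and the inverse may fall in a coset that is already represented.

The earlier proofs avoid this collision by treating all the cosets in $HxH\cup Hx^{-1}H$ together. In \cite[Lemma 3.2]{MWWZ20} the double cosets appear as orbits of $H$ on right cosets, and six claims lead to a pairing of these orbits and then of their members. The shortest earlier route that we know is through the criterion of Chen, Wang and Xia \cite[Theorem 1.2]{CWX20} for an arbitrary subgroup to be a perfect code. They define a graph on the right cosets and show that each component is complete, or complete bipartite with equal parts, according to whether $HxH=Hx^{-1}H$. They then set aside one vertex in each component of odd order, match the remaining vertices, and lift each matching edge to a pair of mutually inverse elements. Zhang and Zhou \cite[Theorem 3.1, corrected version]{ZZ21} prove an equivalent criterion. They take a largest inverse-closed partial transversal $T$ subject to $HTH=TH$, and enlarge it over whole double cosets by one of three constructions. Zhang \cite[Section 3]{Z23} derives the characterization of code-perfect groups again from a reduction to Sylow $2$-subgroups, which rests on that criterion.

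\medskip
\textbf{Notation and terminology.}~
Groups are finite throughout. Let $H$ be a subgroup of $G$. A subset $T$ of $G$ is a \emph{partial right transversal} of $H$ if every right coset $Hx$ contains at most one element of $T$, and a \emph{right transversal} if every right coset contains exactly one.

\medskip
\textbf{Main results.}~
Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{MWWZ20}}]
\label{main}
For a group $G$, the following are equivalent:
\begin{itemize}
\item[{\rm (a)}] every subgroup of $G$ is a perfect code of $G$;
\item[{\rm (b)}] no element of $G$ has order $4$.
\end{itemize}
\end{thm}

The idea is that the collision described above can always be avoided without looking ahead. By the pigeonhole principle, every unrepresented coset contains an element whose inverse also lies in an unrepresented coset. The proof therefore needs no double cosets, orbits, index computations or matchings, and it quotes no result from the literature. Since earlier choices never have to be revised, it also gives the following.

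\begin{cor}
\label{extend}
Suppose that no element of $G$ has order $4$. Then every inverse-closed partial right transversal of a subgroup of $G$ is contained in an inverse-closed right transversal of that subgroup.
\end{cor}

Several steps of the proof are borrowed. The translation into transversals is from \cite{HXZ18}. The argument that (a) implies (b) is from \cite[Lemma 3.1]{MWWZ20}. The passage to an odd power of an element whose square lies in $H$ occurs in \cite[Lemma 3.2, Claim 1]{MWWZ20} and in \cite{ZZ21}, and the use of a maximal partial transversal follows \cite{ZZ21}. The pigeonhole step, Lemma~\ref{free} below, is a relative of Miller's theorem \cite{Mil} that the left and right cosets of a subgroup have a common transversal, and it could also be deduced from the description of coset intersections in \cite{BCZ14, Ore}. Our contribution is to prove this step directly and to show that it replaces the whole analysis of double cosets.

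\medskip
\textbf{Structure of the paper.}~
Section~\ref{sec:pre} relates perfect codes to transversals. Section~\ref{sec:proof} contains the proofs of Theorem~\ref{main} and Corollary~\ref{extend}, followed by an example.

\section{Preliminaries}
\label{sec:pre}

The only preparation needed is a known restatement of the definition (see \cite[Lemma 2.1]{HXZ18} and \cite[Lemma 2.2]{MWWZ20}), which we prove for completeness.

\begin{lem}
\label{transversal}
A subgroup $H$ of $G$ is a perfect code in a Cayley graph $\Cay(G,S)$ if and only if $T=S\cup\{e\}$ is a right transversal of $H$.
\end{lem}

\begin{proof}
The closed neighbourhood of $v\in G$ is $Tv$, and $|Tv\cap H|=|T\cap Hv^{-1}|$. As $v$ runs through $G$, the coset $Hv^{-1}$ runs through all right cosets of $H$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec:proof}

We begin with the pigeonhole step.

\begin{lem}
\label{free}
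Let $T$ be a partial right transversal of a subgroup $H$ of $G$. If the right coset $Hx$ is disjoint from $T$, then so is the left coset $gH$ for some $g\in Hx$.
\end{lem}

\begin{proof}
Suppose not. Then for each $h\in H$ we can choose $f(h)\in H$ such that $hxf(h)\in T$. The map $f\colon H\to H$ is injective: if $f(h)=f(h')=k$, then $hxk$ and $h'xk$ both lie in $T\cap Hxk$, so they are equal and $h=h'$. As $H$ is finite, $f$ is surjective, and so $f(h)=e$ for some $h\in H$. But then $hx\in T\cap Hx$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Suppose that $y\in G$ has order $4$, and let $H=\{e,y^2\}$. No inverse-closed set meets the coset $Hy=\{y,y^{-1}\}$ in exactly one element. By Lemma~\ref{transversal}, $H$ is not a perfect code of $G$. Thus (a) implies (b).

Now assume (b), and let $H$ be any subgroup of $G$. The set $\{e\}$ is an inverse-closed partial right transversal of $H$; let $T$ be a maximal one containing it. By Lemma~\ref{transversal} with $S=T\setminus\{e\}$, it suffices to show that $T$ meets every right coset of $H$.

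Suppose that it does not. By Lemma~\ref{free}, there is $g\in G$ such that both $Hg$ and $gH$ are disjoint from $T$. Since $T=T^{-1}$, the coset $Hg^{-1}=(gH)^{-1}$ is also disjoint from $T$.

\smallskip
{\bf Case 1.} $g^2\notin H$.
\smallskip

Then $Hg\ne Hg^{-1}$. Put $T'=T\cup\{g,g^{-1}\}$.

\smallskip
{\bf Case 2.} $g^2\in H$.
\smallskip

By (b), the order of $g$ is not divisible by $4$, so the order $m$ of $g^2$ is odd. Hence $g^m=(g^2)^{(m-1)/2}g$ lies in $Hg$, and $(g^m)^2=e$. Put $T'=T\cup\{g^m\}$.

\smallskip
In both cases $T'$ is an inverse-closed partial right transversal of $H$ that properly contains $T$, contrary to maximality. Thus (b) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{extend}}]
In the proof above, choose $T$ to contain the given partial right transversal in place of $\{e\}$. The argument that $T$ meets every right coset did not use $e\in T$, so it applies unchanged.
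\end{proof}

Repeating the step from $T$ to $T'$ builds the connection set greedily. The following example shows both cases and the role of Lemma~\ref{free}.

\begin{ex}
Let
$$
G=\langle a,b: a^5=b^2=e,\ bab=a^{-1}\rangle\times\langle c: c^3=e\rangle,
$$
a group of order $30$, and let $H=\langle b,c\rangle$. The right cosets of $H$ are $Ha^i$ for $0\le i\le 4$. Start with $T=\{e\}$. The choice $g=a$ falls under Case~1 and adds $a$ and $a^4$. Next take $g=cba^2\in Ha^2$. Here $g^2=c^2\in H$ has order $3$, so Case~2 adds $g^3=ba^2$. Only $Ha^3$ remains. We cannot use $a^3$, because its inverse lies in $Ha^2$, which is already represented. Lemma~\ref{free} guarantees that another element of $Ha^3$ will serve, and indeed the involution $ba^3$ does. Hence $H$ is a perfect code in $\Cay(G,\{a,a^4,ba^2,ba^3\})$.
\end{ex}

\end{document}
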